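\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Nbar}{\overline N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
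\DeclareMathOperator{\im}{Im}

\title[The Optimal Deficiency Bound in the Unit Disc]
{The Optimal Deficiency Bound for Meromorphic Functions of Slow Growth in the Unit Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Nadi answered a question of Sons by proving that a meromorphic
function $f$ of finite order $\rho$ in the unit disc satisfies
\[
 \sum_{a\ne\infty}\delta(a,f)\le d(1+k)+\frac{\rho+1}{\lambda},
 \qquad d=\delta(0,f'),\quad k=k(f),\quad \lambda=\lambda(f).
\]
The coefficient of the last term cannot be lowered, but we show that the bound
itself is in general not optimal. For order zero we determine the largest
possible value of the left side for all $d$, $k$ and $0<\lambda<\infty$, and we
construct functions that attain it. When $k=0$ or $k=1$, this value is
\[
 \min\Bigl\{d(1+k)+\frac1\lambda,\
 \bigl(1-(1-d)y\bigr)\Bigl(1+k+\frac1\lambda\Bigr)\Bigr\},
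 \qquad\text{where } dy=1+\log y,\quad \frac1e\le y\le1 .
\]
If $\lambda(1-d)(1+k)\le1$, our bound holds without any hypothesis on the
order. For positive order we prove that Nadi's bound is optimal exactly when
it does not exceed $1$. We also treat higher derivatives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite deficient values of a meromorphic function tend to make zero a
deficient value of its derivative. For slowly growing functions in the unit
disc $\D$, the strength of this effect depends on the rate of growth. This
paper finds the exact form of that dependence.

Our notation for Nevanlinna theory follows \cite{CherryYe,Hayman}. Put
$L(r)=\log(1/(1-r))$ and, for $f$ meromorphic in $\D$,
\[
 \rho(f)=\limsup_{r\to1^-}\frac{\log^+T(r,f)}{L(r)},\qquad
 \lambda(f)=\liminf_{r\to1^-}\frac{T(r,f)}{L(r)},\qquad
 k(f)=\limsup_{r\to1^-}\frac{\Nbar(r,\infty,f)}{T(r,f)+1},
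\]
\[
 \delta(a,f)=\liminf_{r\to1^-}\frac{m(r,a,f)}{T(r,f)},\qquad
 S(f)=\sum_{a\ne\infty}\delta(a,f).
\]
A deficiency can exceed $1$ only when the characteristic is bounded, and we
then replace it by $1$.

Ullrich \cite{Ullrich} proved that $S(f)\le\delta(0,f')$ for entire functions
of finite order. In 1986, Shea and Sons \cite{SheaSons} found a version for
the disc, and Sons asked whether a factor $2$ in it could be removed
\cite[Problem~1.40]{HaymanLingham}. Nadi \cite[Theorem~1.1 and
Corollary~1.4]{Nadi} removed it. He proved that if $\rho(f)<\infty$ and
$\lambda(f)>0$, then for every $n\ge1$
\begin{equation}\label{eq:Nadi}
 S(f)\le\delta(0,f^{(n)})\bigl(1+nk(f)\bigr)+\frac{n(\rho(f)+1)}{\lambda(f)} .
\end{equation}
He also gave cases of equality. One is the modular function, for which $n=1$
and $\delta(0,f')=1$. All the others have $S(f)=1$. This leaves open how large
$S(f)$ can be when the quantities on the right of \eqref{eq:Nadi} are
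prescribed.

For $0\le d,k\le1$ and $0<\lambda<\infty$, let $\cF_n(d,k,\lambda)$ be the
class of meromorphic functions in $\D$ with
\[
 \delta(0,f^{(n)})\le d,\qquad k(f)\le k,\qquad \lambda(f)\ge\lambda .
\]
The answer is given by the root of one explicit equation. Put
\[
 c=1+(1+k)\lambda,\qquad c_1=1+\lambda,\qquad c_2=1+2\lambda .
\]
For $d<1$ and $0\le s\le c$, let
$b=b(s)=\frac{d}{1-d}\bigl(n+(1+nk)\lambda-s\bigr)$ and
\[
 \sigma_s(t)=\max\Bigl\{0,\ c_1\bigl(1-e^{(b/c_1-t)/n}\bigr),\
 \frac{st-b}{n},\ c_2-\Bigl(c_2-\frac{s-b}{n}\Bigr)e^{(1-t)/n}\Bigr\}.
\]
This is nondecreasing in $s$, and $\sigma_0<c$ on $[0,1]$. Hence the equation
\begin{equation}\label{eq:root}
 s+\int_0^1\sigma_s(t)\dd t=c
\end{equation}
has a unique root $s_n\in(0,c]$. For $d=1$ put $s_n=c$. Define
\[
 \cS_n(d,k,\lambda)=\min\Bigl\{d(1+nk)+\frac n\lambda,\ \frac{s_n}{\lambda}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
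Let $0\le d,k\le1$ and $0<\lambda<\infty$.
\begin{enumerate}
\item Every $f\in\cF_1(d,k,\lambda)$ of order zero satisfies
\begin{equation}\label{eq:main}
 S(f)\le\cS_1(d,k,\lambda).
\end{equation}
If $\lambda(1-d)(1+k)\le1$, then \eqref{eq:main} holds for every
$f\in\cF_1(d,k,\lambda)$, of finite or infinite order.
\item Equality holds in \eqref{eq:main} for some $f$ with
$T(r,f)\sim\lambda L(r)$, $k(f)=k$ and $\delta(0,f')=d$. If $k=0$, this
function can be taken analytic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closed}
Let $d$, $k$, $\lambda$ be as above.
\begin{enumerate}
\item One has
\begin{equation}\label{eq:Phi}
 \cS_1(d,k,\lambda)\le\frac{1+\sqrt{1-d^2}}{2-d+\sqrt{1-d^2}}
 \Bigl(1+k+\frac1\lambda\Bigr).
\end{equation}
For fixed $0<k<1$ and $\lambda$, equality holds for all $d$ near $1$.
\item If $k\in\{0,1\}$ and $y\in[1/e,1]$ solves $dy=1+\log y$, then
\[
 \cS_1(d,k,\lambda)=\min\Bigl\{d(1+k)+\frac1\lambda,\
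 \bigl(1-(1-d)y\bigr)\Bigl(1+k+\frac1\lambda\Bigr)\Bigr\}.
\]
\end{enumerate}
\end{corollary}

The bound \eqref{eq:Phi} is strictly below \eqref{eq:Nadi} whenever $d<1$ and
$\lambda(1+k)(1-d+\sqrt{1-d^2})<1$. For every $k$ and $\lambda$, this includes
all $d<1$ close to $1$. At the other end,
$\cS_1(0,0,\lambda)=\min\{1/\lambda,(1-1/e)(1+1/\lambda)\}$.

Our second result concerns higher derivatives.

\begin{theorem}\label{thm:higher}
Let $n\ge1$, and write $\cS_n=\cS_n(d,k,\lambda)$.
\begin{enumerate}
\item Every $f\in\cF_n(d,k,\lambda)$, of any order, satisfies
$S(f)\le\max\{1+nk,\cS_n\}$. If $k=0$ and $f$ has order zero, then
$S(f)\le\cS_n$.
\item Some $f\in\cF_n(d,k,\lambda)$ has $T(r,f)\sim\lambda L(r)$, $k(f)=k$ and
$S(f)\ge\cS_n$. If $k=0$, it can be taken analytic.
\end{enumerate}
\end{theorem}

For example, when $d=k=0$ the maximum of $S(f)$ for order zero is
$\min\{n/\lambda,\ n(1-e^{-1/n})(1+1/\lambda)\}$. The third result concerns the
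term of \eqref{eq:Nadi} that contains the order.

\begin{theorem}\label{thm:positive}
\leavevmode
\begin{enumerate}
\item For every $\Sigma>1$ there is $\theta=\theta(\Sigma)<1$ with the
following property. If $f$ has finite order $\rho$, $\lambda(f)>0$ and
$\sum_{a\in\Pone}\delta(a,f)>\Sigma$, then
\[
 S(f)\le\delta(0,f')\bigl(1+k(f)\bigr)+\frac{\theta\rho+1}{\lambda(f)} .
\]
\item If $\rho>0$ and $d(1+k)+(\rho+1)/\lambda\le1$, then equality holds in
\eqref{eq:Nadi}, with $n=1$, for some $f$ with $\rho(f)=\rho$,
$\delta(0,f')=d$, $k(f)=k$ and $\lambda(f)=\lambda$.
\end{enumerate}
\end{theorem}

Thus, for $n=1$, positive order and finite $\lambda$, the bound
\eqref{eq:Nadi} is optimal if and only if it is at most $1$.

Two cases are not settled exactly. For $n=1$ and functions of order at most
$\rho>0$, we improve \eqref{eq:Nadi} but do not find the maximum when $k>0$,
$\lambda(1-d)(1+k)>1$ and the right side of \eqref{eq:Nadi} exceeds $1$. For
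$n\ge2$ and order zero, we do not find it when $k>0$ and $\cS_n<1+nk$.

The gain in Theorem~\ref{thm:main} comes from a conflict between two
estimates. To make $\delta(0,f')$ small, $f$ must be very near its deficient
values on much of a circle. But the error term $L(r)$ of the Second Main
Theorem accumulates only where $f$ is \emph{not} near those values. We prove
this by taking the maximum of two conformal metrics, a device of Ahlfors
\cite{Ahlfors}.

The extremal functions are built by repeatedly attaching analytic discs at
high frequency, as in the work of Poletsky \cite{Poletsky} and of Bu and
Schachermayer \cite{BuSch}. Here the frequency must be controlled to first
order on the logarithmic scale. Theorem~\ref{thm:positive}(a) is related to
the theorem of Edrei and Fuchs \cite{EdreiFuchs} that two deficient values in
the plane force positive lower order. Its proof is potential-theoretic, in the
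spirit of Eremenko and Sodin \cite{EremenkoSodin}. Part~(b) adapts a product
used by Miles \cite{Miles} and Nadi \cite{Nadi}.

Section~\ref{sec:upper} proves the upper bounds and
Corollary~\ref{cor:closed}. Section~\ref{sec:sharp} constructs the extremal
functions, using a lemma proved in Appendix~\ref{sec:gluing}.
Section~\ref{sec:positive} proves Theorem~\ref{thm:positive}.

\section{Proof of Theorems~\ref{thm:main}\textup{(a)} and \ref{thm:higher}\textup{(a)}}
\label{sec:upper}

Let $\lambda(f)>0$. Write $\av u_r$ for the mean of $u$ over $|z|=r$,
$\Delta^*=\Delta/2\pi$, and $[w,a]\le1$ for the chordal distance. For a finite
set $A\subset\Pone$ put
\[
 X_a=\log\frac1{[f,a]},\quad X_A=\sum_{a\in A}X_a,\quad
 f^\#=\frac{|f'|}{1+|f|^2},\quad \omega=\frac{(f^\#)^2}{\pi}\dd A,\quad
 Z=f^\#e^{X_{A\cup\{\infty\}}}.
\]
Up to bounded terms, $m(r,a,f)=\av{X_a}_r$ and $T(r,f)$ equals
$T(r)=\int\log^+(r/|z|)\dd\omega$. We have $\Delta^*X_a\le\omega$, and
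$\min\{X_a,X_{a'}\}=O(1)$ for $a\ne a'$. Jensen's formula is used in the form
\[
 \av u_{r'}-\av u_r=\int_r^{r'}(\Delta^*u)(\{|z|<t\})\frac{\dd t}t .
\]

Two classical estimates are needed. The Gol'dberg--Grinshtein inequality
\cite[Theorem~3.2.2]{CherryYe} gives, for meromorphic $g\not\equiv0$,
\[
 \av{|g'/g|^{1/2}}_r\le C_g\Bigl(\frac{1+T(r',g)}{r'-r}\Bigr)^{1/2}
 \qquad(\tfrac12\le r<r'<1).
\]
Now $Z\le C\sum|f'/(f-a)|$, summed over the finite $a\in A\cup\{0\}$. By
concavity of the logarithm,
\begin{equation}\label{eq:GG}
 \av{\log^+((r'-r)Z)}_r\le\log^+T(r')+O(1),
\end{equation}
and the same holds with $|g'/g|$ and $T(r',g)$ in place of $Z$ and $T(r')$.
The Second Main Theorem \cite[Chapter~2]{Hayman} gives, for $A\subset\C$,
\begin{equation}\label{eq:SMT}
 \av{X_A}_r\le T(r)+\Nbar(r,\infty,f)+O(\log^+T(r)+L(r))
\end{equation}
outside a set on which $\int\dd r/(1-r)<\infty$. For finite order and
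$A\subset\Pone$, it gives $\av{X_A}_r\le2T(r)+O(L(r))$ for all $r\ge1/2$.

\begin{lemma}\label{lem:kato}
Let $A\subset\Pone$ have $q$ elements. Let $0<D\le\infty$, $0\le\eps<1$ and
$\iota\in\{0,1\}$, and let $v_0$ be a smooth function on $\D$. Put
\[
 Y=\sum_{a\in A}\min\{X_a,D\},\qquad
 v=\log f^\#+(1-\eps)Y+\iota X_\infty,\qquad E=\{v>v_0\}.
\]
If $\bar n$ has a unit mass at each distinct pole of $f$, then
\[
 \Delta^*\bigl((1-\eps)Y-(v-v_0)^+\bigr)\le
 (2-\iota)\omega+\iota\bar n+\one_E\Delta^*v_0+\frac q\pi e^{2v_0}\dd A .
\]
\end{lemma}

\begin{proof}
A minimum of superharmonic functions is superharmonic, so
$\Delta^*Y=q\omega-\nu$ with $\nu\ge0$. A pole of order $p$ contributes $p-1$
to $\Delta^*\log f^\#$ and $-p$ to $\Delta^*X_\infty$. Thus
$\Delta^*(v-v_0)\ge g-\nu'$, where
\[
 g=(1-\eps)q\omega-\Delta^*v_0,\qquad
 \nu'=(1-\eps)\nu+(2-\iota)\omega+\iota\bar n\ge0 .
\]
Since $g$ has a smooth density, Kato's inequality gives
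$\Delta^*(v-v_0)^+\ge\one_Eg-\nu'$. To check this, mollify $v-v_0$ and compose
it with smooth convex functions whose derivatives lie in $[0,1]$ and tend to
$\one_{(0,\infty)}$. The lemma follows, because $f^\#\le e^{v_0}$ off $E$.
\end{proof}

The next lemma is the localized Second Main Theorem.

\begin{lemma}\label{lem:limits}
Suppose that $T(r)=O(L(r))$. Let $A\subset\C$ be finite and nonempty, and let
$r_j\to1^-$. Put $L_j=L(r_j)$, $r_j(t)=\max\{1/2,1-e^{-tL_j}\}$ and
$Y_j=\sum_{a\in A}\min\{X_a,nL_j\}$. Along a subsequence, the values of
\[
 T(r)/L_j,\qquad\Nbar(r,\infty,f)/L_j,\qquad\av{X_A}_r/L_j,\qquad\av{Y_j}_r/L_j
\]
at $r=r_j(t)$ converge for every $t\in[0,1]$. Call the limits $\tau$, $\eta$,
$M$, $\mu$. They vanish at $0$, one has $0\le\mu\le n$, and the four functions
\begin{equation}\label{eq:monotone}
 (2-\iota)\tau(t)+\iota\eta(t)+t-\frac1n\int_0^t\mu-U(t),
 \qquad\iota\in\{0,1\},\quad U\in\{M,\mu\},
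\end{equation}
are nondecreasing. Moreover,
\begin{equation}\label{eq:derivative}
\begin{aligned}
 m(r_j,0,f^{(n)})&\ge\bigl(M(1)-\mu(1)-o(1)\bigr)L_j,\\
 T(r_j,f^{(n)})&\le\bigl(\tau(1)+n\eta(1)+n-\mu(1)+o(1)\bigr)L_j .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $q=|A|$. The functions $T$, $\Nbar$, $qT-\av{X_A}$ and $qT-\av{Y_j}$ are
nondecreasing in $r$, so Helly's theorem gives the limits. Also
$Y_j\le nL_j+O(1)$.

Apply Lemma~\ref{lem:kato} with $\eps>0$, $D\in\{\infty,nL_j\}$ and
$v_0=\log(\eps/(1-|z|^2))$. Since $v\le\log Z-\eps Y$,
\[
 (v-v_0)^++\eps Y\one_E\le\log^+\bigl((1-|z|^2)Z/\eps\bigr).
\]
By \eqref{eq:GG} with $r'=(1+r)/2$, the right side has mean $O_\eps(\log L_j)$
for $1/2\le r\le r_j$. As $Y_j\le Y$, we obtain, uniformly for these $r$,
\[
 \av{(v-v_0)^+}_r=o(L_j),\qquad
 \av{\one_E}_r\le1-\frac{\av{Y_j}_r}{nL_j}+o(1).
\]
We have $\Delta^*v_0=\frac2\pi(1-|z|^2)^{-2}\dd A$. For $0\le\chi\le1$, the
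measure $\chi\Delta^*v_0$ contributes to Jensen's formula the amount
\[
 \int_0^{r'}\av\chi_u\frac{4u}{(1-u^2)^2}\log\frac{r'}{\max\{u,r\}}\dd u
 \le\int_r^{r'}\av\chi_u\frac{\dd u}{1-u}+O(1).
\]
The last term in Lemma~\ref{lem:kato} equals $\frac12q\eps^2\Delta^*v_0$.
Integrate that lemma between $r_j(t)$ and $r_j(t')$, where $t<t'$, and divide
by $L_j$. Letting $j\to\infty$ and then $\eps\to0$ shows that
\eqref{eq:monotone} is nondecreasing.

All derivatives of $f$ have characteristic $O(L(r))$. Writing $f^{(n)}/(f-a)$
as a product of $n$ logarithmic derivatives, we see that on $|z|=r_j$
\[
 \log|f^{(n)}|\le nL_j+\log\dist(f,A)+e_j,\qquad
 e_j\ge0,\quad\av{e_j}_{r_j}=O(\log L_j).
\]
Also $\log\dist(f,A)=X_\infty-X_A+O(1)$ and $\min\{X_A,nL_j\}=Y_j+O(1)$. Hence,
up to errors $e_j+O(1)$,
\[
 \log^+\frac1{|f^{(n)}|}\ge X_A-Y_j,\qquad
 \log^+|f^{(n)}|\le X_\infty+nL_j-Y_j .
\]
Taking means and counting the poles of $f^{(n)}$ gives \eqref{eq:derivative}.
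\end{proof}

We next interpret $\sigma_s$. For $d<1$, $0\le s\le c$ and $b=b(s)$, define
functions on $[0,1]$ by
\[
 x_i'=c_i-\frac{(x_i-b)^+}{n}\quad(i=1,2),\qquad x_1(0)=0,\quad x_2(1)=s,
 \qquad x=\max\{x_1,st,x_2\}.
\]
Solving the two equations shows that $\sigma_s=(x-b)^+/n$.

\begin{lemma}\label{lem:profile}
\leavevmode
\begin{enumerate}
\item The functions $x_1$, $x_2$ are nondecreasing and concave. There are
$0\le t_1\le t_2\le1$ such that $x=x_1$ on $(0,t_1)$, $x=st$ on $(t_1,t_2)$,
and $x=x_2$ on $(t_2,1)$.
\item If $s=s_n$, then $x(0)=0$ and $x(1)=s$. The function
$\beta=x'-c_1+\sigma_s$ is nondecreasing, takes values in $[0,\lambda]$, and
has integral $k\lambda$ over $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x_i$ stays at or below the equilibrium $b+nc_i$. So $x_i'\ge0$ and
$x_i'$ is nonincreasing. If one of $st-x_1$, $x_2-st$, $x_2-x_1$ is
nonnegative at some $t>0$, it remains so up to $t=1$. For the first two this
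follows from concavity, and for the third from $c_2>c_1$. This proves (a).

Let $s=s_n$. If $x_1(1)>s$, then $x=x_1$ and
$s+\int\sigma_s<x_1(1)+\int\sigma_s=c_1\le c$. If $x_2(0)>0$, then $x=x_2$ and
$s+\int\sigma_s=x_2(0)+c_2>c$. Both contradict \eqref{eq:root}. Hence $x(0)=0$
and $x(1)=s$, and \eqref{eq:root} gives $\int\beta=c-c_1=k\lambda$.

On the outer intervals $\beta$ equals $0$ and $\lambda$ respectively. On the
middle one, $\beta=s-c_1+(st-b)^+/n$ is nondecreasing. It is nonnegative there
because $x_1\le st$ and $x_1'\le x_1/t\le s$. If $t_1<t_2$, then
$x_2(t_2)=st_2$ and $x_2\le st$ to the left of $t_2$. So $x_2'(t_2)\ge s$,
which says that $\beta(t_2-)\le\lambda$.
\end{proof}

A direct calculation gives
\begin{equation}\label{eq:equiv}
 s-b(s)\le n\quad\Longleftrightarrow\quad s\le n+d(1+nk)\lambda .
\end{equation}
If this holds for $s=s_n$, then $\sigma_s\le1$, so $s_n\ge c-1$. Therefore
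\begin{equation}\label{eq:lower}
 s_n/\lambda\ge\min\{1+k,\ d(1+nk)+n/\lambda\},
\end{equation}
and this is also true for $d=1$.

\begin{proposition}\label{prop:upper}
If $f\in\cF_n(d,k,\lambda)$ and $S(f)>1+nk$, then $S(f)\le\cS_n(d,k,\lambda)$.
\end{proposition}

\begin{proof}
Take any finite $A\subset\C$ with $S=\sum_{a\in A}\delta(a,f)>1+nk$, and put
$s=\lambda S$. By \eqref{eq:SMT} and the monotonicity of $T$, we have
$T(r)=O(L(r))$. Apply Lemma~\ref{lem:limits} to a sequence that realizes the
lower limit defining $\delta(0,f^{(n)})$. Then $\tau\ge\lambda t$,
$\eta\le k\tau$ and $M\ge S\tau$. Put
\[
 \xi(t)=\tau(t)+\eta(t)+t-\frac1n\int_0^t\mu,\qquad R=\xi(1)-M(1).
\]
By \eqref{eq:monotone} with $\iota=1$, we have $\xi\ge M\ge st$, and $\xi-\mu$
is nondecreasing. In particular $R\ge0$. Since $S>1+k$,
\begin{equation}\label{eq:budget}
 0\le R+\frac1n\int_0^1\mu\le1+(1+k-S)\tau(1)\le c-s .
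\end{equation}
This settles the case $d=1$, so let $d<1$ and $b=b(s)$. By
\eqref{eq:derivative},
\[
 (1-d)\bigl(M(1)-\mu(1)\bigr)\le d\bigl(n+(1+nk)\tau(1)-M(1)\bigr)
 \le d\bigl(n+(1+nk-S)\lambda\bigr).
\]
That is, $M(1)-\mu(1)\le b$. Consequently $s-b\le\mu(1)\le n$, and
\eqref{eq:equiv} gives $S\le d(1+nk)+n/\lambda$. It also follows that
$\xi-\mu\le b+R$ on $[0,1]$, whence
\begin{equation}\label{eq:mu}
 \mu+R\ge(\xi-b)^+ .
\end{equation}
We compare $(\mu+R)/n$ with $\sigma_s$ on the three intervals of
Lemma~\ref{lem:profile}.

Let $I(t)=\frac1n\int_0^t(\mu+R)$. Since $\xi\ge c_1t-I$, \eqref{eq:mu} gives
$I'\ge(c_1t-I-b)^+/n$. The function $c_1t-x_1=\frac1n\int_0^t(x_1-b)^+$
satisfies the corresponding equation. By comparison,
$I(t_1)\ge\int_0^{t_1}\sigma_s$.

On $(t_1,t_2)$, \eqref{eq:mu} gives $\mu+R\ge(st-b)^+=n\sigma_s$.

If $S<2$, then $x_2'(1)\ge c_2-1>s$. So $x_2<st$ for $t<1$, and the third
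interval is empty. If $S\ge2$, put $u=\mu-2(\tau-\lambda t)\le\mu$. Then
\[
 u(1)\ge S\tau(1)-b-2(\tau(1)-\lambda)\ge s-b .
\]
By \eqref{eq:monotone} with $\iota=0$,
\[
 u(t)\ge u(1)-\int_t^1\Bigl(c_2-\frac{u^+}{n}\Bigr).
\]
The function $x_2-b$ satisfies this with equality and has the value $s-b$ at
$1$. Gronwall's inequality gives $u\ge x_2-b$. Hence $\mu\ge n\sigma_s$ on
$(t_2,1)$.

Adding the three estimates and using \eqref{eq:budget}, we get
$\int_0^1\sigma_s\le R+\frac1n\int_0^1\mu\le c-s$. Thus $s\le s_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(a)} and
\ref{thm:higher}\textup{(a)}]
Proposition~\ref{prop:upper} covers the case $S(f)>1+nk$. If $n=1$ or $k=0$,
the remaining case is $S(f)\le1+k$. For order zero, \eqref{eq:Nadi} and
\eqref{eq:lower} then give $S(f)\le\cS_n$. If $n=1$ and
$\lambda(1-d)(1+k)\le1$, then \eqref{eq:lower} gives $\cS_1\ge1+k$, so the
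order plays no role.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
We may assume $d<1$. Let $n=1$ and $s=s_1$, so that $b=d(c-s)/(1-d)$. Then
$b<s<c$, since otherwise \eqref{eq:root} would give $\sigma_s=0$, $s=c$ and
$b=0$, which are incompatible.

From $\sigma_s\ge(st-b)^+$ we get $(s-b)^2\le2s(c-s)$. With $w^2=s/(c-s)$ and
$w>0$, this reads $w^2-\sqrt2\,w\le d/(1-d)$. Hence
$w^2\le(1+\sqrt{1-d^2})/(1-d)$, which gives \eqref{eq:Phi}.

Let $0<k<1$ and $d\to1$. Since $b<c$, we have $s\to c$, and then $s-b\to0$.
Eventually $s>c_1$, $x_2'(1)>s$ and $s-b<1$. Then $x=st$, and all the
inequalities above are equalities.

If $k\in\{0,1\}$, Lemma~\ref{lem:profile}(b) forces $\beta=k\lambda$, so
$x'=c-(x-b)^+$. Thus $s-b=c(1-y)$ with $y=e^{b/c-1}$. Also
$b=d(c-s+b)=dcy$. Hence $dy=1+\log y$ and $s=c(1-(1-d)y)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}\textup{(b)} and \ref{thm:higher}\textup{(b)}}
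\label{sec:sharp}

Both assertions follow from one existence result.

\begin{proposition}\label{prop:realize}
Let $\beta\colon[0,1]\to[0,\lambda]$ be nondecreasing, with integral
$k\lambda$. Let $b\ge0$, and let $x$ solve
\[
 x'=1+\lambda+\beta-\sigma,\qquad\sigma=(x-b)^+/n,\qquad x(0)=0 .
\]
Let $0\le\gamma\le1$ and $s=x(1)-(1-\gamma)b$. Assume that $\sigma\le1$,
$x(1)\ge b$ and $x(t)\ge st$. Then there is a meromorphic function $f$ in $\D$,
analytic if $k=0$, such that
\[
 T(r,f)\sim\lambda L(r),\quad k(f)=k,\quad S(f)\ge\frac s\lambda,\quad
 \delta(0,f^{(n)})\le\frac{\gamma b}{n+(1+nk)\lambda-x(1)+b}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(b)} and
\ref{thm:higher}\textup{(b)}]
If $d=1$, take $\beta=k\lambda$, $b=c$ and $\gamma=1$. If $d<1$ and
$s_n-b(s_n)\le n$, use Lemma~\ref{lem:profile}(b) with $\gamma=1$, replacing
$b$ by $\min\{b,s_n\}$.

Suppose that $s_n-b(s_n)>n$. The left side is continuous in $d$. It is less
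than $n$ for $d$ near $1$, for otherwise $c-s_n=\int\sigma_{s_n}\ge n/(2c)$
and $b(s_n)\to\infty$. So it equals $n$ for some $d'\in(d,1)$, and for that
value $b=d'(1+nk)\lambda$. Use the function $x$ belonging to $d'$, and
$\gamma=d/d'$. Then $s=n+d(1+nk)\lambda$, and the bound for
$\delta(0,f^{(n)})$ is $d$.

This proves Theorem~\ref{thm:higher}(b). For $n=1$, equation \eqref{eq:root}
shows that $\cS_1$ is strictly increasing in $d$. So
Theorem~\ref{thm:main}(a) forces $S(f)=\cS_1$ and $\delta(0,f')=d$.
\end{proof}

We now prepare the proof of Proposition~\ref{prop:realize}. Fix an integer
$q\ge2+1/\lambda$ and distinct points $a_1,\dots,a_q\in\C$. Put
$A=\{a_1,\dots,a_q\}$ and $A^+=A\cup\{\infty\}$. A nonzero vector $v\in\C^2$
represents the quotient of its second coordinate by its first. For $a\in A^+$,
let $\ell_a$ be a linear form of norm $1$ that vanishes over $a$, and put
\[
 V(v)=\log\|v\|,\qquad X_a(v)=V(v)-\log|\ell_a(v)|=\log(1/[v,a]).
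\]
Choose $C_0>0$ so that the discs $\{X_a\ge C_0\}$ are disjoint, and fix $v_*$
with all $\ell_a(v_*)\ne0$. Implied constants depend only on these data and on
those of the proposition.

Let $h$ be large and $\eps=e^{-\sqrt h}$. A \emph{state} $(F,r,\kappa)$ is a
holomorphic map $F\colon\{|z|<re^\kappa\}\to\C^2\setminus\{0\}$ with $F(0)$ in a
small fixed neighbourhood of $v_*$, and with
\[
 1\le r<re^\kappa\le e,\qquad\kappa\ge e^{-h^3},\qquad|V(F)|\le h^5 .
\]
Put $K=\lceil\kappa^{-1}\eps^{-4}\rceil$, $l=2\pi/K$, $z_j=re^{l+ijl}$ and
$v_j=F(z_j)$ for $j$ modulo $K$. An index $j$ is \emph{good} if
\[
 \ell_a\bigl(F(z_je^{il\xi})\bigr)=\ell_a(v_j)(1+O(\eps))\ne0
 \qquad(\xi\in\C,\ |\xi|\le3,\ a\in A^+).
\]

A \emph{test function} is either $V$ or $\phi(X_a)$, where $\phi$ is
$1$-Lipschitz, $\phi(0)=0$, and $\phi$ is constant on $[h^3,\infty]$. Where
$|V|\le2h^5$, test functions are $O(h^5)$, and they change by $O(\eps)$ under
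perturbations of size $O(e^{-h^6})$. On the neighbourhood $|\xi|\le3$ of a good
index, they are constant along $F$ up to $O(\eps)$.

A \emph{model disc} at $v$ is given by a point $a_*\in A^+$ and a domain
$\Omega\subset\{X_{a_*}\le h^3\}$ that contains the chordal disc of radius
$\frac12\min_a[v,a]$ about $v$. It is the lift $G\colon\D\to\C^2$ of a
universal covering $g\colon\D\to\Omega$ for which $G(0)=v$ and
$\ell_{a_*}\circ G$ is constant. Note that $|V(G)-V(v)|\le h^3$.

\begin{lemma}\label{lem:glue}
Let $(F,r,\kappa)$ be a state.
\begin{enumerate}
\item The proportion of indices that are not good is $O(h^5\eps)$.
\item Let $h_*\in\{\sqrt h,h\}$ and $\varrho=1-e^{-h_*}$. Let $J$ be a set of
good indices, and let $G_j$ be a model disc at $v_j$ for $j\in J$. Put
$\tilde r=re^l$. Then there are $\tilde\kappa<l$ with
$\log(\kappa/\tilde\kappa)=h_*+O(\sqrt h)$ and a holomorphic map $\tilde F$ on
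$|z|<\tilde re^{\tilde\kappa}$ such that
\[
 |V(\tilde F)-V(F)|\le h^3+1,\qquad
 \|\tilde F-F\|\le e^{-h^7}\ \text{ for }|z|\le re^{l/2},
\]
and, for every test function $\varphi$,
\begin{equation}\label{eq:glue}
 \av{\varphi(\tilde F)}_{\tilde r}=\av{\varphi(F)}_r
 +\frac1K\sum_{j\in J}\bigl(\av{\varphi(G_j)}_\varrho-\varphi(v_j)\bigr)
 +O(\eps^{1/2}).
\end{equation}
If $a_*=\infty$ for all $j\in J$, the first coordinate of $F$ is unchanged.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:gluing}. We call
$\Gamma=\av{V(G)}_\varrho-V(v)$ the \emph{gain} of a model disc. If
$a\notin\Omega$, then $\log|\ell_a(G)|$ is harmonic, so
\begin{equation}\label{eq:gain}
 \av{X_a(G)}_\varrho-X_a(v)=\Gamma .
\end{equation}
Let $h^2\le D_a\le h^3$ for $a\in A^+$. For $P\subset A^+$ put
$\Omega_P=\{X_a<D_a\text{ for all }a\in P\}$. With this domain we take
$a_*\in P$, and $a_*=\infty$ if possible. Call $v$ \emph{free} if
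$X_a(v)\le C_0+3$ for all $a\in A^+$.

\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}
\item Let $\Omega$ be $\{C_0<X_a<D_a\}$, or $\Omega_P$ with $|P|=2$. Outside a
part $O(\eps^{1/2})$ of the circle $|z|=\varrho$, the value $g(z)$ lies near
one of the two boundary circles of $\Omega$: the function $X_a$ defining that
circle is within $1$ of its value there.
\item Let $v$ be free, $h_*=h$ and $\Omega=\Omega_P$. If $|P|=2$, then
$h^2/3\le\Gamma\le h^3$, and $\av{\min\{X_a(G),h^3\}}_\varrho=O(1)$ for
$a\notin P$. If $|P|\ge3$, then
\[
 \Gamma=\frac h{|P|-2}+O(\log h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The harmonic measure of a boundary circle of $\Omega$ lifts to the harmonic
measure of an arc of $\partial\D$. On $|z|=\varrho$, the latter is within
$O(e^{-h_*/2})$ of $0$ or $1$ outside a set of measure $O(e^{-h_*/2})$. Since
$\Omega$ is a round annulus of modulus $O(h^3)$, this proves (a). Together
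with \eqref{eq:gain}, it also proves (b) for $|P|=2$.

Let $|P|\ge3$, and rotate the sphere so that $a_*=\infty$. Put
$Y=\sum_{a\in P\setminus\{\infty\}}X_a-X_\infty$, so that
$e^{-Y(w)}\asymp\dist(w,P\setminus\{\infty\})$. Let $\Lambda$ be the density of
the hyperbolic metric of $\Omega$, and put $W=\log\Lambda(g)-Y(g)$. We have
$\Lambda(g)|g'|=2/(1-|z|^2)$, the function $\log|g'|$ is harmonic, and
$W(0)=O(1)$. So \eqref{eq:gain} gives
\[
 \av W_\varrho=h-(|P|-2)\Gamma+O(1).
\]
The hyperbolic density of $\Pone\setminus P$ is comparable to
$e^Y/(1+\sum_{a\in P}X_a)$ and does not exceed $\Lambda$. Hence
$W\ge-O(\log h)$, and $\Gamma=O(h)$.

In the other direction, $\Lambda\le2/\dist(\cdot,\partial\Omega)$. So
$W\le O(1)$ where $X_a(g)\le D_a-1$ for all $a\in P$. By \eqref{eq:gain} and
Chebyshev's inequality, this holds outside a part $O(1/h)$ of the circle. If
$\{|w-w_0|\le\delta\}$ is one of the omitted discs, then
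$\log(|g-w_0|/\delta)$ is positive and harmonic. By Harnack's inequality it is
at least $e^{-h}/2$ on $|z|=\varrho$. The omitted disc about $\infty$ is
treated in the same way. Thus $W\le h+O(1)$ on the whole circle, and
$\av W_\varrho\le O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
For a state, write
\[
 \bT=\av{V(F)}_r,\qquad m_a(D)=\av{\min\{X_a(F),D\}}_r .
\]
Since $\log|\ell_a(F)|$ is subharmonic, $m_a(D)\le\bT+O(1)$.

Start from $(v_*,1,1)$ and perform stages $\nu=\nu_0,\nu_0+1,\dots$, with
$\nu_0$ large. In stage $\nu$ put
\[
 h=\nu!,\qquad H=\sum_{\nu_0\le\nu'<\nu}(\nu'!)^2,\qquad D^*=(1+1/\nu)nh^2 .
\]
Then $H=O(h^2/\nu^2)$, and $h=o(H)$ as $\nu\to\infty$. A stage consists of $h$
rounds and a final step. Each round applies Lemma~\ref{lem:glue} twice.
Throughout the stage we shall have $\log(1/\kappa)=O(h^2)$, $\bT=O(h^2)$ and
$|V(F)|=O(h^4)$, so all the triples obtained are states.

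\smallskip
\noindent\emph{The rounds.}
Let $t_0$ be the point with $x(t_0)=b$. Round $i$ is \emph{early} if
$i/h\le t_0$, and \emph{late} otherwise. Put $D_\infty=h^3$. For $a\in A$, put
$D_a=h^3$ in early rounds and $D_a=D^*$ in late rounds.

First take $h_*=\sqrt h$. At every good index with
$C_0+1\le X_a(v_j)\le D_a-1$ for some $a\in A^+$, attach the model disc with
$\Omega=\{C_0<X_a<D_a\}$ and $a_*=\infty$. The other functions $X_{a'}$ are
bounded on this annulus. By \eqref{eq:gain}, $\bT$ and each $m_a(D)$ with
$D_a\le D\le h^3$ change by $O(1)$.

Put $\phi(X)=\min\{X,C_0+3\}-\min\{X,C_0+2\}$. For $X\le C_0+2$ and for
$X\ge D_a-1$ we have $\phi(X)\le(\min\{X,D_a\}+1)/D_a$. By
Lemma~\ref{lem:models}(a) and \eqref{eq:glue}, the new state has
$\av{\phi(X_a(F))}_r\le m_a(D_a)/D_a+O(1/h)$. Hence the proportion of its
indices that are good and have $v_j$ free is at least
\begin{equation}\label{eq:free}
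 1-\sum_{a\in A^+}\frac{m_a(D_a)}{D_a}-O(1/h).
\end{equation}

Next take $h_*=h$. Evaluate $\beta$ and $\sigma$ at $(i-1)/h$, and put
\[
 p=\frac{1-\sigma}{1+1/\nu},\qquad\vartheta_A=\frac\beta\lambda,\qquad
 \vartheta_{A^+}=1-\frac\beta\lambda .
\]
For each $P\in\{A,A^+\}$ attach discs as follows, using disjoint sets of good
free indices and rounding their sizes down.
\begin{itemize}[leftmargin=1.8em]
\item Attach $\Omega_P$ at a proportion $\vartheta_Pp$ of all indices.
\item Consider the $q$ pairs $\{a_m,\infty\}$ if $P=A^+$, and the $q$ pairs
$\{a_m,a_{m+1}\}$, with $m$ modulo $q$, if $P=A$. Attach the domain of each
pair at so many indices that their contribution to $\bT$ in \eqref{eq:glue} is
$\vartheta_P\bigl(\lambda-p/(|P|-2)\bigr)h/q$, up to $O(1)$.
\end{itemize}
The last quantity is nonnegative by the choice of $q$. By
Lemma~\ref{lem:models}(b), the pairs need only a proportion $O(1/h)$ of the
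indices. The same lemma and \eqref{eq:gain} give the increments over the
round, with errors $O(\log h)$:
\begin{equation}\label{eq:increments}
\begin{array}{ll}
 \bT: & \lambda h,\\[2pt]
 m_a(D)\quad(a\in A,\ D_a\le D\le h^3): & (\lambda+\beta+p)h/q,\\[2pt]
 m_\infty(h^3): & \text{at least }(\lambda-\beta)h .
\end{array}
\end{equation}
Indeed, the discs belonging to $A^+$ contribute
$\vartheta_{A^+}(\lambda+p)h/q$ to the second line, and those belonging to $A$
contribute $\vartheta_A(2\lambda+p)h/q$. Also $\log(1/\kappa)$ increases by
$h+O(\sqrt h)$.

We check that enough free indices exist. The terms of \eqref{eq:free} with
$D_a=h^3$ are $O(1/h)$. This suffices in early rounds, and it shows that
$m_a(D^*)=O(h)$ after each of them. If there is no early round, then
$m_a(D^*)\le\bT+O(1)=O(h^2/\nu^2)$ at the start of the stage. Now
$\lambda+\beta+p\le x'$ and $\int_{t_0}^tx'=n\sigma(t)$ for $t\ge t_0$. Riemann
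sums of the monotone functions $\beta$ and $\sigma$ have error $O(1/h)$. So in
a late round, induction and \eqref{eq:increments} give
\[
 \sum_{a\in A}m_a(D^*)\le nh^2\sigma+O(h^2/\nu^2).
\]
Hence \eqref{eq:free} is at least $p+1/(\nu+1)-O(\nu^{-2})$, which is enough.

Summing \eqref{eq:increments}, we find that after round $i$, with $t=i/h$,
\begin{equation}\label{eq:shape}
 q\,m_a(h^3)=(x(t)+o(1))h^2,\qquad q\,m_a(nh^2)=(n\sigma(t)+o(1))h^2
 \qquad(a\in A).
\end{equation}
Put $\mathcal L=H+th^2$. Since $x(t)\ge st$ and $\int_0^t\beta\le k\lambda t$,
we also have, uniformly in $i$,
\begin{equation}\label{eq:always}
\begin{gathered}
 \log(1/\kappa)\sim\mathcal L,\qquad\bT\sim\lambda\mathcal L,\qquad
 m_\infty(h^3)\ge((1-k)\lambda-o(1))\mathcal L,\\
 m_a(h^3)\ge(s/q-o(1))\mathcal L\quad(a\in A),
\end{gathered}
\end{equation}
provided that \eqref{eq:always} holds with $t=1$ after the final step of the
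preceding stage. We verify this proviso next.

\smallskip
\noindent\emph{The final step.}
This step makes the $n$th derivative large. Let $(F,r,\kappa)$ be the state
after round $h$, with $F=(F_0,F_1)$. Put $\tilde X_\infty=\min\{X_\infty,h^3\}$
and
\[
 \tilde X_a=(1-\gamma)\min\{X_a,nh^2\}+\gamma\min\{X_a,h^3\}\quad(a\in A),
 \qquad Q=\tilde X_\infty-\sum_{a\in A}\tilde X_a-2 .
\]
Let $\Pi$ be the zero-free holomorphic function in $|z|<re^l$ for which
$\log|\Pi|$ is the Poisson integral of $Q(F)$. Put
\[
 \tilde r=re^{l(1-\eps^2)},\qquad N=\lceil l^{-1}\eps^{-3}\rceil,\qquad
 \tilde\kappa=1/N,\qquad\Theta(z)=\Pi(z)(z/\tilde r)^N .
\]
On the arc of $|z|=\tilde r$ that belongs to a good index $j$, we have
$\log|\Theta|=Q(v_j)+o(1)$. On the whole circle,
$(\log\Pi)^{(m)}=O(h^3(l\eps^2)^{-m})=o(N^m)$ for $1\le m\le n$. Hence
$|\Theta^{(n)}|\asymp N^n|\Pi|$ there. Note that $\log N\sim h^2$.

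For unimodular constants $\alpha_0$, $\alpha_1$ put
\[
 \tilde F_0=F_0+\alpha_0e^{-h^6},\qquad
 \tilde F_1=F_1+\alpha_1\Theta\tilde F_0,\qquad
 \tilde f=\frac{\tilde F_1}{\tilde F_0}=\frac{F_1}{\tilde F_0}+\alpha_1\Theta .
\]
The mean of $|w+\alpha|^{-1/2}$ over $|\alpha|=1$ is bounded uniformly in $w$.
By Fubini's theorem we can choose $\alpha_0$, and then $\alpha_1$, so that
\begin{equation}\label{eq:phases}
 \av{|\tilde F_0|^{-1/2}}_{\tilde r}=O(e^{h^6/2}),\qquad
 \av{|\Theta^{(n)}/\tilde f^{(n)}|^{1/2}}_{\tilde r}=O(1).
\end{equation}
The new state is $(\tilde F,\tilde r,\tilde\kappa)$. On its domain
$V(\tilde F)-V(F)=O(h^3)$, and $\|\tilde F-F\|\le2e^{-h^6}$ for
$|z|\le re^{l/2}$.

On good arcs $|\Theta|\le\frac12e^{X_\infty(F)}$, so $V$ and $\tilde X_\infty$
change by $O(1)$. Where $X_a(v_j)\ge C_0$ for some $a\in A$, we have
$|\tilde f-a|=O(e^{-\tilde X_a(v_j)})$. So the new value of $m_a(h^3)$ is at
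least $\av{\tilde X_a(F)}_r-O(1)$, which is $(s/q+o(1))h^2$ by
\eqref{eq:shape}. Thus \eqref{eq:always} persists.

\smallskip
\noindent\emph{The limit function.}
The radii $r$ increase and the radii $re^\kappa$ decrease to a common limit
$R$. The maps converge locally uniformly in $|z|<R$. On the circle $|z|=r$ of
any state, the limit has the same means of test functions as that state, up to
$o(1)$. The limit map never vanishes. Let $f$ be the quotient of its
coordinates, which we transfer to $\D$ by $z\mapsto Rz$. If $k=0$, then
$a_*=\infty$ for every disc used, so the first coordinate is constant and $f$
is analytic.

For each state $l/2\le\log(R/r)\le\kappa$, so $L(r/R)\sim\log(1/\kappa)$.
Consecutive values of $\mathcal L$ have ratio tending to $1$, and $T$ and $N$
are monotone. So \eqref{eq:always} and the First Main Theorem give, for all
radii tending to $1$,
\[
 T(r,f)\sim\lambda L(r),\qquad N(r,\infty,f)\le(k+o(1))T(r,f),\qquad
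 N(r,a,f)\le\Bigl(1-\frac s{q\lambda}+o(1)\Bigr)T(r,f)\quad(a\in A).
\]
Hence $k(f)\le k$ and $S(f)\ge s/\lambda$.

We also need a lower bound for the number of distinct poles. Apply
Lemma~\ref{lem:limits} to $f$ along any subsequence of the radii reached after
round $h$. By \eqref{eq:shape} and the monotonicity of $qT-\av{Y_j}$, its
limits satisfy $\tau=\lambda t$, $\mu=n\sigma$ and $M(1)\ge x(1)$. Then
\eqref{eq:monotone} yields
\[
 1+\lambda+k\lambda-\int_0^1\sigma=x(1)\le\lambda+\eta(1)+1-\int_0^1\sigma .
\]
So $\Nbar\ge(k\lambda-o(1))h^2$ at these radii. In particular $k(f)=k$.

\smallskip
\noindent\emph{The derivative.}
We work on the circle $|z|=\tilde r$ of a final step, before rescaling. By
\eqref{eq:phases}, outside a set $E$ of measure $O(e^{-h^6/2})$,
\[
 |\tilde F_0|\ge e^{-2h^6},\qquad
 |\tilde f^{(n)}|\ge e^{-h^6}|\Theta^{(n)}|\ge e^{-2h^6}.
\]
Within distance $e^{-h^3}$ of this circle, all later steps together change
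$\tilde F$ by $O(e^{-\nu h^6})$. By Cauchy's estimates,
$|f^{(n)}|\ge\frac12|\tilde f^{(n)}|$ off $E$. Since $f^{(n)}$ has finite
order, the Poisson--Jensen formula bounds the $L^2$ norm of $\log|f^{(n)}|$ on
the circle by a power of $1/(R-\tilde r)$, that is, by $e^{O(h^2)}$. So $E$
contributes $o(1)$, and \eqref{eq:phases} gives
\[
 \av{\log^+|\Theta^{(n)}/f^{(n)}|}_{\tilde r}=O(1).
\]

On good arcs $\log|\Theta^{(n)}|=nh^2+Q(v_j)+o(h^2)$, and elsewhere it is
$O(h^3)$. At most one $X_a(v_j)$ exceeds $C_0$. Therefore, by \eqref{eq:shape}
and \eqref{eq:always},
\begin{align*}
 m(\tilde r,0,f^{(n)})
 &\le\gamma\sum_{a\in A}\bigl(m_a(h^3)-m_a(nh^2)\bigr)+o(h^2)
 =(\gamma b+o(1))h^2,\\
 m(\tilde r,\infty,f^{(n)})
 &\ge nh^2+m_\infty(h^3)-\sum_{a\in A}m_a(nh^2)-o(h^2)\\
 &\ge\bigl(n+(1-k)\lambda-x(1)+b-o(1)\bigr)h^2,
\end{align*}
where the $m_a$ refer to the state after round $h$. Finally,
$N(\tilde r,\infty,f^{(n)})\ge((n+1)k\lambda-o(1))h^2$. These three estimates
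give the stated bound for $\delta(0,f^{(n)})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

We return to the notation of Section~\ref{sec:upper}. Let $f$ be as in
part~(a), and fix a finite set $A\subset\Pone$ with
$\sum_{a\in A}\delta(a,f)>\Sigma$. For $r$ near $1$ put $L=L(r)$,
$y_1=(1-r)/8$ and $\cT(y)=T(re^y)$. The function $\cT$ is convex, and
$\cT'(y)=\omega(\{|z|<re^y\})$. We first show that it cannot stay nearly
linear over a long range.

\begin{lemma}\label{lem:superlinear}
There are $\Lambda>1$ and $\eta>0$, depending only on $\Sigma$, and a constant
$C_f$ independent of $r$, such that for $r$ near $1$ and $0<y\le y_1/\Lambda$,
\[
 y\cT'(y)\ge C_fT(r)\quad\Longrightarrow\quad\cT'(\Lambda y)\ge(1+\eta)\cT'(y).
\]
\end{lemma}

\begin{proof}
Let $0<\eps,\eta<1/2$ and $\Lambda=8/\eps$. Suppose that
$\cT'(\Lambda y)<(1+\eta)\cT'(y)$. Choose an integer $K$ with
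$l=2\pi/K\in[2y/\eps,4y/\eps]$, and put $\mathcal A=l\cT'(y)$. Use the
coordinates $z=re^{l(v+iu)}$, with $u$ modulo $K$, and the boxes
\[
 Q_j=[j-1,j+1]\times[\eps,1],\qquad Q_j^*=(j-2,j+2)\times(\eps/2,2).
\]
Constants $C$ are absolute, and $C_\eps$ depends only on $\eps$. Put
\[
 e_j=C_\eps\Bigl(\omega(Q_j^*)+\iint_{Q_j^*}\log^+Z\dd u\dd v+C_A\Bigr),
\]
where $C_A$ is a large constant depending on $A$. Our supposition and
\eqref{eq:GG} show that the average of $e_j$ over $j$ is at most
$C_\eps\eta\mathcal A+O(L)$.

Let $B\subset A$, and suppose that $X_B\le C_A$ on at least half of $Q_j$. We
claim that $\iint_{Q_j}X_B\le e_j$. Put $U=\log^+(f^\#e^{X_B})\le\log^+Z$.
Lemma~\ref{lem:kato}, with its parameters $\eps$, $\iota$, $v_0$ equal to zero
and $D=\infty$, gives $\Delta^*(X_B-U)\le2\omega+|A|\dd A$. Let $P$ be the Green
potential of the right side in $Q_j^*$. Then $W=U-X_B-P$ is subharmonic in
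$Q_j^*$ and $W\le\log^+Z$. Also $W\ge-C_A-C\|P\|_{L^1}$ at some point of $Q_j$.
The sub-mean value and Harnack inequalities bound $\|W\|_{L^1(Q_j)}$ by a
constant $C_\eps$ times $\|\log^+Z\|_{L^1(Q_j^*)}+C_A+\|P\|_{L^1}$. This proves
the claim.

For every $B$, the claim applies to $B$ or to $A\setminus B$. Order $A$, and
take the longest proper initial segment $B$ with $\iint_{Q_j}X_B\le e_j$. If
$a(j)$ is the next element, then
\begin{equation}\label{eq:dominant}
 \iint_{Q_j}X_{A\setminus\{a(j)\}}\le2e_j .
\end{equation}

Let $\chi(u-j)$ be a smooth partition of unity with $\chi$ supported in
$[-1,1]$, and put $\chi_a(u)=\sum_{a(j)=a}\chi(u-j)$. The functions $1-\chi_a$
and $\chi_a''$ are bounded, and they vanish outside the intervals $[j-1,j+1]$
with $a(j)\ne a$. Fix a smooth probability density $\psi$ supported in
$[1/2,1]$, and put $\phi_0(v)=\int(v'-v)^+\psi(v')\dd v'$. Fix a smooth $\phi$
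with $0\le\phi\le\phi_0$ that equals $\phi_0$ for $v\ge0$ and vanishes for
$v\le-1$. Testing $\Delta^*X_a\le\omega$ against $\chi_a\phi$ and summing over
$a$ gives
\[
 \frac1K\sum_{a\in A}\iint X_a(\chi_a\phi''+\chi_a''\phi)\dd u\dd v
 \le l\int\phi_0\dd\omega=\int\cT(lv)\psi(v)\dd v .
\]
For $v\ge\eps$ we use $\phi''=\psi$, \eqref{eq:dominant} and
$\av{X_A}\ge\Sigma T$. For $v\le\eps$ we use $\av{X_A}\le2T+O(L)$. The result
is
\[
 (\Sigma-1)\cT(l/2)\le C\cT(\eps l)+C_\eps\eta\mathcal A+O(L).
\]
By convexity, $\cT(l/2)\ge\mathcal A/4$ and
$\cT(\eps l)\le T(r)+2\eps\mathcal A$. Choose first $\eps$ and then $\eta$ small
in terms of $\Sigma$. Since $L=O(T(r))$, we get
$y\cT'(y)\le\mathcal A=O(T(r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(a)}]
Put $1/\theta=1+\log(1+\eta)/\log\Lambda$. Let $y_0$ be the largest $y\le y_1$
with $y\cT'(y)\le C_fT(r)$. Then $\cT(y_0)=O(T(r))$. If $y_0<y_1$, iteration of
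Lemma~\ref{lem:superlinear} gives
\[
 (y_1/y_0)^{1/\theta}=O(y_1\cT'(y_1))=O(\cT(2y_1))\le e^{(\rho+o(1))L}.
\]
In either case $\log(1/y_0)\le(1+\theta\rho+o(1))L$.

Now let $A'\subset\C$ be any finite set, form $Z$ with $A'$, and put
$w=\log^+Z$. By \eqref{eq:GG} with $r'=re^{y_0}$,
\[
 \av w_r\le(1+\theta\rho+o(1))L+o(T(r)).
\]
Put $\mu=\av{\min\{X_{A'},w\}}_r\le\av w_r$. Since
$\log|f'|\le w+X_\infty-X_{A'}$,
\[
 m(r,0,f')\ge\av{X_{A'}}_r-\mu-O(1),\qquad
 T(r,f')\le T(r)+\Nbar(r,\infty,f)+\av w_r-\mu+O(1).
\]
Along a sequence that realizes $\delta(0,f')$, these give
\[
 \av{X_{A'}}_r\le(\delta(0,f')+o(1))\bigl(T(r)+\Nbar(r,\infty,f)\bigr)
 +(1+o(1))\av w_r+O(1).
\]
Divide by $T(r)$ and take the supremum over $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(b)}]
Put $S=d(1+k)+(\rho+1)/\lambda\le1$ and
\[
 Q_j(u)=\frac{(1+u)^{\lfloor(1-S)j\rfloor}}{\prod_{m=1}^j(1-\beta_{mj}u)},
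 \qquad|\beta_{mj}|=1,\quad\re\beta_{mj}\ge\tfrac12,
\]
where the $\beta_{mj}$ take exactly $\max\{1,\lceil kj\rceil\}$ distinct values.
For $|u|=1/10$ we have $|Q_j'/Q_j|\asymp j$, since the real part is at least
$j/4$. Starting with a large $L_1$, define
\[
 y_j=e^{-L_j},\quad n_j=\lceil y_j^{-\rho-1}\rceil,\quad
 \lambda L_{j+1}=jn_jy_j,\quad u_j=(ze^{y_j})^{n_j},\qquad
 f=\prod_{j\ge1}Q_j(u_j).
\]
The sequence $L_j$ grows like a tower of exponentials, and the product
converges in $\D$. For $r=e^{-y}$ with $y_{j+1}<y\le y_j$,
\[
 N(r,\infty,f)=\sum_{m\le j}mn_m(y_m-y)
 \sim\lambda\bigl(L_j+(1-y/y_j)L_{j+1}\bigr).
\]
Also $\Nbar(r,\infty,f)=(k+o(1))N(r,\infty,f)$ and
$N(r,0,f)=(1-S+o(1))N(r,\infty,f)$.

The mean of $|\log|1-u|-\log^+|u||$ over circles about $0$ is uniformly
bounded, and the factors beyond the $(j+1)$st are negligible. So $\log|f|$
differs from $N(r,0,f)-N(r,\infty,f)$ by $O(j^2)=o(L_j)$ in mean. Hence
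$T(r,f)\sim N(r,\infty,f)$, $k(f)=k$ and $\delta(0,f)=S$. Convexity of
$\log(1/y)$ on $[y_{j+1},y_j]$ gives $\lambda(f)\ge\lambda$, and the radii with
$y=y_j$ give equality. Since $N(r,\infty,f)=O(jy^{-\rho})$, the radii with
$y=y_j/2$ show that $\rho(f)=\rho$.

On the circle $|u_j|=1/10$ we have $T(r,f)\sim\lambda L_j$. The $j$th factor
dominates the logarithmic derivative there, so $|f'/f|\asymp jn_j$. Thus, in
mean,
\[
 \log|f'|=(\rho+1-S\lambda+o(1))L_j=-(d(1+k)\lambda+o(1))L_j,
\]
while $N(r,\infty,f')\sim(1+k)\lambda L_j$. Hence $\delta(0,f')\le d$. Now
\eqref{eq:Nadi} forces $\delta(0,f')=d$ and $S(f)=S$.
\end{proof}

\appendix

\section{Attaching analytic discs}\label{sec:gluing}

\begin{proof}[Proof of Lemma~\ref{lem:glue}\textup{(a)}]
Let $\phi=\ell_a(F)$. Then $|\phi|\le e^{h^5}$ and $|\phi(0)|\asymp1$. By
Jensen's formula, $\phi$ has $O(h^5/\kappa)$ zeros in $|z|\le re^{\kappa/2}$,
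and the nonnegative function $h^5-\log|\phi|$ has mean $O(h^5)$ on $|z|=r$. So
outside a set of measure $O(h^5\eps)$, each point $z_0$ of this circle is at
distance more than $\kappa\eps^2$ from the zeros and satisfies
$h^5-\log|\phi(z_0)|\le1/\eps$. Harnack's inequality then gives
$\phi'/\phi=O(\kappa^{-1}\eps^{-3})$ for $|z-z_0|\le\kappa\eps^2/2$. Since
$l\asymp\kappa\eps^4$, an index is good if its arc on $|z|=r$ contains such a
point for every $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}\textup{(b)}]
Fix $j\in J$, write $G=G_j$, and use the coordinate $\xi$ given by
$z=z_je^{il\xi}$. The circle $|z|=\tilde r$ is the real axis, and $|z|=r$ is
the line $\im\xi=1$. Since $j$ is good,
$[F,v_j]=O(\eps)\min_a[v_j,a]$ for $|\xi|\le3$. Apply the Schwarz lemma to the
local inverse of the covering. It gives functions $u$ and $\psi$, holomorphic
in $|\xi|<3$, with
\[
 F=\psi\,G(\varrho u),\qquad u=O(\eps),\qquad
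 \psi=\ell_{a_*}(F)/\ell_{a_*}(v_j)=1+O(\eps).
\]

Put $N=\eps^{-5}$, $m=\lceil\eps^{-2}\rceil$ and $\delta=\eps^6e^{-h_*}$. On
the box $|\re\xi|\le\frac12$, $-\delta\le\im\xi\le\eps^3$, define
\[
 \zeta(\xi)=\exp\Bigl(iN\xi-\Bigl(\frac{\xi}{1/2-2\eps}\Bigr)^{2m}\Bigr).
\]
Where $|\re\xi|\ge1/4$, the $2m$th power has argument $O(\eps)$. Its modulus is
at most $e^{-1/\eps}$ for $|\re\xi|\le\frac12-3\eps$, and at least $e^{1/\eps}$
for $|\re\xi|\ge\frac12-\eps$. Consequently:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\zeta|\le1+O(\eps e^{-h_*})$ throughout the box;
\item $|\zeta|\le e^{-1/\eps}$ where $|\re\xi|\ge\frac12-\eps$ or
$\im\xi\ge\eps^3/2$;
\item $\zeta=e^{iN\xi}+O(e^{-1/\eps})$ for real $\xi$ with
$|\xi|\le\frac12-3\eps$.
\end{enumerate}

Let $u^*(\xi)=\overline{u(\bar\xi)}$ and $w=(u+\zeta)/(1+u^*\zeta)$. On the
lower side of the box $u^*=\bar u+O(\eps\delta)$, so (i) gives
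$|w|\le1+O(\eps e^{-h_*})$ there. On the other three sides $|w|\le1/2$ by (ii).
By the maximum principle, $|\varrho w|<1$ in the box. So $\psi\,G(\varrho w)$
is holomorphic in the box. On the region in (ii), it differs from $F$ by
$O(e^{2h^5-1/\eps})$.

Take a smooth cutoff $\chi$ that equals $1$ off the region in (ii) and
vanishes near the top and the vertical sides. Its gradient with respect to $z$
can be taken to be $e^{O(h^3)}$. Put $\tilde\kappa=l\delta$. On the disc
$|z|<\tilde re^{\tilde\kappa}$ define
\[
 F^\flat=F+\chi\bigl(\psi\,G(\varrho w)-F\bigr)
\]
in the box of each $j\in J$, and $F^\flat=F$ elsewhere. This map is smooth, and
$\bar\partial F^\flat=O(e^{-1/(2\eps)})$. Subtracting the Cauchy transform of
$\bar\partial F^\flat$ over the disc gives a holomorphic map $\tilde F$ with
$\|\tilde F-F^\flat\|\le e^{-h^7}$. The two pointwise bounds of the lemma
follow. So does its last assertion, because
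$\ell_{a_*}(\psi\,G(\varrho w))=\ell_{a_*}(F)$.

It remains to prove \eqref{eq:glue}. On the segment in (iii), $w$ differs by
$O(e^{-1/\eps})$ from
\[
 w_0=e^{iN\xi}\,\frac{1+ue^{-iN\xi}}{1+\bar ue^{iN\xi}} .
\]
This function is unimodular, and its argument has derivative $N(1+O(\eps))$.
So its distribution differs from the uniform one by $O(\eps)$ in total
variation. On the closed unit disc, $G(\varrho\,\cdot)$ has derivative
$O(e^{3h^5})$. Hence the mean of $\varphi(\tilde F)$ over the $j$th arc of
$|z|=\tilde r$ is $\av{\varphi(G)}_\varrho+O(h^5\eps)$.

For a good index outside $J$, that mean is $\varphi(v_j)+O(\eps)$. The same is
true of the mean of $\varphi(F)$ over the arc of $|z|=r$ belonging to any good
index. By part~(a), the remaining indices contribute $O(h^{10}\eps)$. Summing
over $j$ proves \eqref{eq:glue}.
\end{proof}

\end{document}
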